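\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage{CJKutf8}

\newcommand{\san}{\text{\begin{CJK}{UTF8}{min}山\end{CJK}}}
\newcommand{\ten}{\text{\begin{CJK}{UTF8}{min}天\end{CJK}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\ES}{\mathscr{S}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{main_theorem*}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Higher circular $\ell$-units]{The size of the group of \\ higher circular $\ell$-units}
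\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The higher circular $\ell$-units of Anderson and Ihara generate the field cut out by the pro-$\ell$ fundamental group of $\P^1-\{0,1,\infty\}$. For every prime $\ell\geq 23$, we prove that they have infinite corank among the $\ell$-units of that field. Their intersections with $\Q(\mu_{\ell^m})$ and with $\Q(\sqrt[\ell]{\ell})$ are determined exactly, and an application to curves with good reduction away from $\ell$ is given.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:Intro}

Let $\ell$ be an odd prime. Let $\san$ be the fixed field of the kernel of the outer action of $\Gal(\overline{\Q}/\Q)$ on the pro-$\ell$ fundamental group of $\P^1_{\overline{\Q}}-\{0,1,\infty\}$. It is a subfield of $\ten$, the maximal pro-$\ell$ extension of $\Q(\mu_\ell)$ unramified away from $\ell$. Anderson and Ihara \cite{AI} proved that $\san$ is generated by an explicit group $E$ of $\ell$-units, the \emph{higher circular $\ell$-units}. The problem of the size of $\san$ and of $E$ goes back to their work (see \cite[pg.~272]{AI} and \cite{Ihara}). We phrase it as two questions.
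\begin{enumerate}[(Q1)]
\item Is $\san=\ten$?
\item Is $E$ equal to the group $U$ of all $\ell$-units of $\san$? If not, how large is it?
\end{enumerate}
The first is usually called Ihara's question. For odd regular primes it has a positive answer, by work of Sharifi \cite{Sharifi} and Brown \cite{Brown}, and Ishii \cite{Ishii} has studied an elliptic analogue. It also motivates the study of curves with good reduction away from $\ell$, such as the Picard curves enumerated by Malmskog and Rasmussen \cite{MR} and the cyclic covers treated by Rasmussen and Tamagawa \cite{RT}. We know of no prime for which (Q2) has been decided.

In this article we show that (Q2) has a negative answer for every prime $\ell\geq 23$. No hypothesis such as regularity or Vandiver's conjecture is needed, and nothing about (Q1) is used.

\subsection{The construction of Anderson and Ihara}
A \emph{normalization} of a finite set $S\subset\P^1(\overline{\Q})$ is its image under a fractional linear transformation carrying three points of $S$ to $0,1,\infty$. Write $S^{1/\ell}$ for the preimage of $S$ under $z\mapsto z^\ell$, and define
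\[ \ES_0=\bigl\{\{0,1,\infty\}\bigr\},\qquad \ES_n=\{\text{normalizations of }S^{1/\ell}: S\in\ES_{n-1}\}. \]
The members of the $\ES_n$ are the \emph{elementary sets}. Their points other than $0,1,\infty$ will be called \emph{elementary numbers}, and $E$ is the multiplicative group which these generate. The result of \cite{AI} quoted above says that $\san=\Q(E)$ and $E\subseteq U$.

Every $\ell$-power root of unity $\rho\neq1$ is elementary, and so is $1-\rho$. Thus $E$ contains the cyclotomic $\ell$-units. It also contains numbers such as
\[ 1-\bigl(1-(1-\rho)^{1/\ell^a}\bigr)^{1/\ell^b}. \]
The cyclotomic $\ell$-units have finite index among the $\ell$-units of $\Q(\mu_{\ell^m})$. Moreover, $E$ meets a given subfield of $\san$ in the norms of infinitely many elementary numbers. So one might expect $E$ to fill out most of $U$.

\subsection{Higher circular units via ramification}
In fact those norms give very little. If $w^\ell=\lambda$ and $\lambda$ is not an $\ell$-th power in a field containing it, then the norm of $1-w$ to that field is just $1-\lambda$. A new unit can appear only when an elementary number happens to be an $\ell$-th power. The difficulty is to exclude such accidents at every depth of the construction. We do so $\ell$-adically: \emph{no elementary number $\lambda$ is an $\ell$-th power in $\Q_\ell(\mu_\ell,\lambda)$}. This leads to the following result. The \emph{$\ell$-saturation} of a subgroup $G\subseteq L^\times$ is the group of $x\in L^\times$ with $x^{\ell^k}\in G$ for some $k$.

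\begin{main_theorem*}
Let $\ell\geq 23$ be prime.
\begin{enumerate}[(a)]
\item No unit of the ring of integers of $\Q(\sqrt[\ell]{\ell})\subset\san$, other than $\pm1$, is a higher circular $\ell$-unit. In particular $E\neq U$.
\item For $m\geq1$, the group $E\cap\Q(\mu_{\ell^m})$ is the $\ell$-saturation of the group of cyclotomic $\ell$-units. Its index in $U\cap\Q(\mu_{\ell^m})$ is the prime-to-$\ell$ part of the class number of $\Q(\mu_{\ell^m})^+$.
\item If $L$ is a number field with $\Q(\mu_\ell)\subseteq L\subset\san$ and root discriminant $\ell^{\,r}$, then $E\cap L$ has rank at most $\ell^{\,32r^2}$, whatever the degree of $L$.
\item The group $U/E$ has infinite rank.
\end{enumerate}
\end{main_theorem*}

The proof follows the logarithmic differential $\dlog\lambda$ up the tower, and shows that it always comes close to generating the module of logarithmic differentials of $\Q_\ell(\mu_\ell,\lambda)$. At the first level this is Kummer's logarithmic derivative. Measuring ramification by differentials is a familiar idea; see Fontaine \cite{Fontaine} and Kato \cite{Kato}. Wild ramification in the preimage fields of a single rational map is studied in \cite{AHM,HJ}. In our setting the coordinate changes at every step, by a transformation whose coefficients are themselves deeply ramified, and we must control the cancellation this causes. That estimate is the reason for the hypothesis $\ell\geq23$. We do not decide (Q2) for $\ell\leq19$.

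\subsection{Outline}
In \S\ref{sec:Background}, we collect what we need about elementary sets and logarithmic differentials. The estimate on cancellation is proved in \S\ref{sec:Cross}, and in \S\ref{sec:Powers} it is used to control $\ell$-th powers among elementary numbers. In \S\ref{sec:Results}, we deduce the Main Theorem and give an application to curves.

\section{Notations and Background}\label{sec:Background}

Let $\zeta$ be a primitive $\ell$-th root of unity, $K=\Q(\zeta)$ and $\varpi=\zeta-1$. We fix an arbitrary embedding $\overline{\Q}\hookrightarrow\overline{\Q}_\ell$, and normalize the valuation by $v(\ell)=1$. Set
\[ \theta=v(\varpi)=\frac1{\ell-1},\qquad \kappa=2\theta^2 . \]
Note that $\ell\theta=1+\theta$ and $\ell\kappa=2\theta+\kappa$. If $\ell\geq23$, then
\begin{equation}\label{eq:constants}
22\theta\leq1,\qquad 11\kappa\leq\theta .
\end{equation}
From the factorization $1-w^\ell=\prod_i(1-\zeta^iw)$ we obtain
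\begin{equation}\label{eq:close}
v(1-w)>\theta\quad\Longrightarrow\quad v(1-w^\ell)>\ell\theta .
\end{equation}

\subsection{Configurations and depth}
A \emph{configuration} is a subset $Z$ of an elementary set which contains $\{0,1,\infty\}$. Its \emph{depth} is the least $n$ such that $Z$ lies in a member of $\ES_n$. The depth of an elementary number $\lambda$ is that of $\{0,1,\infty,\lambda\}$. For $Z\subset\P^1$ we put $Z^\times=Z-\{0,\infty\}$, and write $M(Z)$ for the field $M(Z^\times)$. The cross ratio is
\[ [z_1,z_2,z_3,z_4]=\frac{(z_1-z_3)(z_2-z_4)}{(z_1-z_4)(z_2-z_3)} . \]
It is invariant under the Klein four-group of permutations of the $z_j$.

Each $\ES_n$ is stable under normalization and under $\Gal(\overline{\Q}/\Q)$. So the cross ratio of four distinct points of $S\in\ES_n$ is elementary of depth at most $n$. This applies to $1-s$ and to $s/s'$, for distinct $s,s'\in S^\times$ with $s\neq1$. Any $\ell$-th root of an elementary number is elementary, so $E$ is $\ell$-saturated in $\overline{\Q}^\times$. Also $-1\in E$, as $(1-\zeta)/(1-\zeta^{-1})=-\zeta$.

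\begin{lemma}\label{lemma:parent}
Let $Z$ be a configuration of depth $n\geq1$. Then $Z=T(Y)$ for a fractional linear transformation $T$ and a set $Y\ni1$ such that $\overline{Z}=\{0,\infty\}\cup\{y^\ell:y\in Y^\times\}$ is a configuration of depth $n-1$.
\end{lemma}
\begin{proof}
By definition $Z=T(Y)$ with $Y\subseteq S^{1/\ell}$ and $S\in\ES_{n-1}$. After dividing $Y$ by some $y\in Y^\times$, and $S$ by $y^\ell$, we have $1\in Y$. Then $\overline{Z}\subseteq S$ is a configuration. If its depth were less than $n-1$, that of $Z$ would be less than $n$.
\end{proof}

Let $h$ denote the absolute logarithmic Weil height.

\begin{lemma}\label{lemma:size}
Let $\lambda$ be elementary, and let $w\neq1$ be such that $w^\ell$ is $1$ or elementary.
\begin{enumerate}[(i)]
\item $|v(\lambda)|<\ell\kappa$.
\item $|v(w)|<\kappa$ and $v(1-w)\leq\theta$.
\item If $\ell\geq23$, then $h(\lambda)<2$ and $h(w)<2/\ell$.
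\end{enumerate}
\end{lemma}
\begin{proof}
Part (ii) is clear if $w^\ell=1$. Otherwise it follows from (i) for $w^\ell$ and $1-w^\ell$, by \eqref{eq:close} and $\kappa\leq\theta$. We prove (i) and (iii) by induction on the depth. Write $\lambda=[z_1,z_2,z_3,z_4]$, where $Y=\{z_1,\dots,z_4\}$ is as in Lemma \ref{lemma:parent}. By induction, (ii) holds for the ratios of points of $Y^\times$. So for distinct $z_j,z_k\in Y^\times$,
\[ 0\leq v(z_j-z_k)-\min(v(z_j),v(z_k))\leq\theta . \]
The minima contribute to $v(\lambda)$, up to sign, the length of the intersection of the interval from $v(z_1)$ to $v(z_2)$ with the interval from $v(z_3)$ to $v(z_4)$. (Here $v(0)=+\infty$ and $v(\infty)=-\infty$.) This length is less than $\kappa$, so $|v(\lambda)|<\kappa+2\theta=\ell\kappa$.

As $1\in Y$, the numerator and denominator of $\lambda$ are sums of at most four signed monomials, of degree at most one in each of at most three numbers of height less than $2/\ell$. Thus $h(\lambda)\leq6/\ell+\log4<2$.
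\end{proof}

\subsection{Logarithmic differentials}
Let $F/\Q_\ell$ be a finite extension, with ring of integers $\OO_F$, uniformizer $\pi$, absolute ramification index $e_F$ and absolute different $\DD_F$. Put
\[ \Delta(F)=v(\pi\DD_F). \]
For example, $\Delta(\Q_\ell)=\Delta(\Q_\ell(\zeta))=1$ and $\Delta(\Q_\ell(\mu_{\ell^m}))\leq m$. Let $\Omega_F$ be the $\OO_F$-module generated by symbols $da$ for $a\in\OO_F$ and $\dlog x$ for $x\in F^\times$. The relations are that $d$ is a $\Z_\ell$-linear derivation, that $\dlog$ is a homomorphism, and that $da=a\dlog a$ for $a\neq0$. The next lemma is standard.

\begin{lemma}\label{lemma:Omega}
The module $\Omega_F$ is generated by $\dlog\pi$, whose annihilator is $\pi\DD_F$. For a finite extension $F'/F$, the map $\OO_{F'}\otimes\Omega_F\to\Omega_{F'}$ is injective.
\end{lemma}
\begin{proof}
The module of K\"ahler differentials is $(\OO_F/\DD_F)\,d\pi$ \cite[III, \S7]{Serre}. One obtains $\Omega_F$ by adjoining $\dlog\pi$ with the single relation $d\pi=\pi\dlog\pi$. This gives the first claim, and the second when $F'/F$ is unramified. If $F'/F$ is totally ramified of degree $k$, a uniformizer $\pi'$ has minimal polynomial $g(X)=X^k-\pi u(X)$ with $u(\pi')$ a unit. From $\pi=\pi'^k/u(\pi')$ we get
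\[ \dlog\pi=\pi'^{\,1-k}g'(\pi')\dlog\pi' . \]
The coefficient has valuation $\Delta(F')-\Delta(F)$, which proves injectivity.
\end{proof}

In particular $\Delta(F')\geq\Delta(F)\geq1$. For $\omega\in\Omega_F$, let $\delta(\omega)\in[0,\Delta(F)]$ be the valuation of the annihilator of $\omega$. By the lemma, it does not change when $F$ is enlarged. For $a\in\OO_F$ we have
\[ \delta(a\omega)=\max\bigl(0,\delta(\omega)-v(a)\bigr),\qquad \delta(\omega+\omega')\leq\max\bigl(\delta(\omega),\delta(\omega')\bigr), \]
and $\omega'\in\OO_F\,\omega$ whenever $\omega,\omega'\in\Omega_F$ satisfy $\delta(\omega')\leq\delta(\omega)$. We abbreviate $\delta(\dlog x)$ to $\delta(x)$, and put $\delta(Z)=\max_{x\in Z^\times}\delta(x)$ for a finite set $Z$. Our test for $\ell$-th powers is
\begin{equation}\label{eq:test}
x\in F^{\times\ell}\quad\Longrightarrow\quad\delta(x)\leq\Delta(F)-1 .
\end{equation}

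Now let $\zeta\in F$. We recall the classical description of Kummer extensions of degree $\ell$ (see \cite[I.5, III.2]{FV}). If $v(a)>\ell\theta$, then $1+a\in F^{\times\ell}$. Every class in $F^\times/F^{\times\ell}$ has a representative $x$ of one of three types:
\begin{enumerate}[(1)]
\item $\ell\nmid e_Fv(x)$;
\item $x=1+a$ with $0<v(a)<\ell\theta$ and $\ell\nmid e_Fv(a)$;
\item $x=1+a$ with $v(a)\geq\ell\theta$.
\end{enumerate}
The conductor exponent of $F(x^{1/\ell})/F$ is $e_F\ell\theta+1$, or $e_F(\ell\theta-v(a))+1$, or $0$, respectively.

\begin{lemma}\label{lemma:different}
Suppose $\zeta\in F$. Let $X\subset F^\times$ be a finite nonempty set and $F'=F(X^{1/\ell})$. Then
\[ \Delta(F')\leq\max\bigl(\delta(X)+1,\Delta(F)\bigr)+\theta . \]
\end{lemma}
\begin{proof}
Put $b=\min(1,\Delta(F)-\delta(X))$. By \eqref{eq:test}, every $x$ in the group generated by $X$ and $F^{\times\ell}$ has $\delta(x)\leq\Delta(F)-b$. If such an $x$ is of type (1), then $\dlog x$ generates $\Omega_F$, so $b=0$. If it is of type (2), then $\dlog x=\frac a{1+a}\dlog a$ and $\dlog a$ generates $\Omega_F$, so $v(a)\geq b$. Hence every character of $\Gal(F'/F)$ has conductor exponent at most $e_F(\ell\theta-b)+1$. The proportion of ramified characters is $1-e_F/e_{F'}$, and the conductor--discriminant formula gives
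\[ v(\DD_{F'/F})\leq\Bigl(1-\frac{e_F}{e_{F'}}\Bigr)\Bigl(\ell\theta-b+\frac1{e_F}\Bigr)\leq\ell\theta-b+\frac1{e_F}-\frac1{e_{F'}} . \]
That is, $\Delta(F')\leq\Delta(F)-b+1+\theta$, as claimed.
\end{proof}

\section{The Logarithmic Derivative of a Cross Ratio}\label{sec:Cross}

From here until \S\ref{subsec:curves}, we assume $\ell\geq23$. In this section $F$ is a finite extension of $\Q_\ell(\zeta)$. An element $x\neq0$ with $x^\ell\in F$ is an eigenvector for $\Gal(\overline{\Q}_\ell/F)$, with a character valued in $\mu_\ell$. Two such elements have the same character exactly when their ratio is in $F$. Given a sum of such elements, we collect the terms having the same character, and call the resulting partial sums its \emph{components}.

\begin{lemma}\label{lemma:components}
If $x$ has at most $k$ components, then each has valuation at least $v(x)-(k-1)\theta$.
\end{lemma}
\begin{proof}
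Let $x_i$ be the components and $\chi_i$ their characters. For $j\neq1$, choose $\sigma_j$ with $\chi_j(\sigma_j)\neq\chi_1(\sigma_j)$. The operator $\prod_{j\neq1}(\sigma_j-\chi_j(\sigma_j))$ does not decrease valuations. It sends $x$ to $x_1\prod_{j\neq1}(\chi_1(\sigma_j)-\chi_j(\sigma_j))$, and each factor in this product has valuation $\theta$.
\end{proof}

Let $z_1,\dots,z_4$ be distinct points of $\P^1(\overline{\Q}_\ell)$ with cross ratio $\lambda$, and let $J$ be the set of $j$ with $z_j\neq0,\infty$. For $j\in J$, suppose that $z_j^\ell\in F$ and that $\xi_j\in\OO_F$ is given. We assume the following.
\begin{enumerate}[(H1)]
\item For distinct $j,k\in J$, the ratio $w=z_j/z_k$ has $|v(w)|<\kappa$ and $v(1\pm w)\leq\theta$.
\item Some difference $\xi_j-\xi_k$ is a unit.
\item If $a_j\in\Z$, $\sum a_j=0$ and $\prod z_j^{a_j}\in F$, then $v(\sum a_j\xi_j)\geq6\theta$.
\end{enumerate}
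Regarding $\lambda$ as a rational function of the $z_j$ with $j\in J$, define
\[ R=\sum_{j\in J}\xi_jz_j\,\frac{\partial\log\lambda}{\partial z_j}. \]
When $\#J=3$, we use the Klein four-group to arrange that $J=\{1,2,3\}$.

\begin{proposition}\label{prop:key}
We have $v(R)\leq15\theta$. More precisely, suppose $c\in F$ and $v(R+c)\geq V>15\theta$. Then $c$ is a unit, and one of the following holds:
\begin{enumerate}[(a)]
\item $\#J=2$ and $\lambda=z_j/z_k$ with $j,k\in J$;
\item $\#J=3$ and $v(z_1z_2z_3^{-2}-1)\geq V-4\theta$.
\end{enumerate}
\end{proposition}

The first assertion is the case $c=0$ of the second. Neither $R$ nor the hypotheses change if we divide all the $z_j$ by one of them, or add an element of $\OO_F$ to all the $\xi_j$, or replace every $(z_j,\xi_j)$ by $(z_j^{-1},-\xi_j)$. By (H3), $z_j/z_k\notin F$ whenever $\xi_j-\xi_k$ is a unit.

\begin{proof}[Proof for $\#J=2$]
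Here $\lambda$ is $w$ or $(1-w)^{\pm1}$, where $w=z_j/z_k$, and $\xi=\xi_j-\xi_k$ is a unit. If $\lambda=w$, then $R=\xi$, so $c$ is a unit and (a) holds. Otherwise $(1-w)(R+c)=c-(c\pm\xi)w$. By Lemma \ref{lemma:components}, both $c$ and $c\pm\xi$ have valuation at least $V-\theta-2\kappa>0$, a contradiction.
\end{proof}

\begin{proof}[Proof for $\#J=3$]
We may take $z_4=\infty$, $z_3=1$ and $\xi_3=0$. Exchanging the indices $1$ and $2$ only changes the sign of $R$, so we may suppose $\xi_1$ is a unit. Then $z_1\notin F$. We have $\lambda=(z_1-1)/(z_2-1)$, and
\[ (z_1-1)(z_2-1)(R+c)=(\xi_1-\xi_2+c)z_1z_2-(\xi_1+c)z_1+(\xi_2-c)z_2+c . \]
Each component of the right side has valuation at least $V-3\theta-2\kappa$. Call a number \emph{small} if its valuation is at least $V-4\theta$, which exceeds $11\theta$. Below, multiplication and division by monomials cost at most a further $3\kappa$, and $5\kappa<\theta$.

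Suppose $z_2\in F$. Then $(\xi_2-c)z_2+c$ and $(\xi_1-\xi_2+c)z_2-\xi_1-c$ are small. So is their sum $\xi_1(z_2-1)$, contrary to (H1).

Suppose $z_2\notin F$ and $z_1z_2\notin F$. Then the first and last terms are components, so $c$ and $\xi_1-\xi_2+c$ are small. The two middle terms sum to $\xi_1(z_2-z_1)-cz_1-(\xi_1-\xi_2+c)z_2$. So $\xi_1(z_2-z_1)$ is small, again contrary to (H1).

Thus $z_1z_2\in F$, and the two middle terms are components. So $\xi_1+c$ and $\xi_2-c$ are small, and $c$ is a unit. The remaining component is
\[ \xi_1(z_1z_2-1)-(\xi_2-c)z_1z_2+(\xi_1+c), \]
whence $z_1z_2-1$ is small. This is (b).
\end{proof}

\begin{proof}[Proof for $\#J=4$]
We must reach a contradiction. Set
\[ P=\frac{(z_1-z_3)(z_1-z_4)(z_2-z_3)(z_2-z_4)}{z_1z_2z_3z_4},\qquad W_{ijk}=\frac{(z_i-z_j)(z_i-z_k)(z_j-z_k)}{z_iz_jz_k}. \]
Direct differentiation gives two formulas:
\begin{gather}
R=\frac12\sum\pm(\xi_j-\xi_k)\frac{z_j+z_k}{z_j-z_k},\label{eq:R}\\
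N:=PR=\xi_1W_{234}-\xi_2W_{134}+\xi_3W_{124}-\xi_4W_{123}.\label{eq:N}
\end{gather}
The sum in \eqref{eq:R} runs over four \emph{edges} $jk$, with sign $+$ for $13,24$ and $-$ for $14,23$. Only the monomials $z_j/z_k$ occur in $N$, and $N$ is alternating under permutations of the indices. The monomials in $P$ are $1$, the $z_j/z_k$, and $(z_1z_2/z_3z_4)^{\pm1}$. Let $\mathscr{M}\subset\Z^4$ be the set of these $15$ exponent vectors. Then
\[ Q:=N+cP=P\,(R+c) \]
is an $F$-linear combination of the monomials $z^m$, $m\in\mathscr{M}$, and $v(Q)>15\theta-2\kappa$.

\smallskip\noindent\textbf{1.} \emph{Replacing characters by integer weights.} (This is a rectification argument in the spirit of \cite{BLR}.) Let $\Lambda_0$ be the group generated by those differences $m-m'$ of elements of $\mathscr{M}$ for which $z^{m-m'}\in F$. Let $\Lambda=\Q\Lambda_0\cap\Z^4$. Every difference has squared length at most $10$, except $\pm(2,2,-2,-2)$. If this vector is a generator, then so is half of it, since $\ell$ is odd. The lattice $\Lambda$ has covolume at least $1$, and covolume $2$ if its rank is $3$. By Hadamard's inequality,
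\[ [\Lambda:\Lambda_0]\leq\max(10,\,10^{3/2}/2)<16<\ell . \]
It follows that $z^a\in F$ for all $a\in\Lambda$.

Choose $\nu\in\Z^4$ orthogonal to $\Lambda$, but not to any difference $m-m'\notin\Lambda$. Then $z^m$ and $z^{m'}$ have the same character if and only if $\nu\cdot m=\nu\cdot m'$. By (H2), the $\nu_j$ are not all equal. We say we are in the \emph{generic case} if they are distinct, and in the \emph{special case} otherwise.

For a Laurent polynomial $G$ in the $z_j$, substitute $z_jt^{\nu_j}$ for $z_j$. Let $\vv(G)$ be the least valuation of a coefficient of the resulting Laurent polynomial in $t$. By Gauss's lemma, $\vv(GG')=\vv(G)+\vv(G')$. The coefficients obtained from $Q$ are its components. There are at most $15$ of these, and at most $9$ in the special case. By Lemma \ref{lemma:components}, $\vv(Q)\geq\theta-2\kappa$, and $\vv(Q)\geq7\theta-2\kappa$ in the special case.

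Since $\Lambda$ is a direct summand of $\Z^4$, (H3) lets us alter the $\xi_j$ by elements of valuation at least $6\theta$ so that $\sum a_j\xi_j=0$ for all $a\in\Lambda$. We do so, and redefine $R$, $N$, $Q$ accordingly. Then (H2) still holds, and for distinct indices
\begin{equation}\label{eq:compatible}
\nu_j=\nu_k\ \Rightarrow\ \xi_j=\xi_k,\qquad \nu_i+\nu_j=\nu_k+\nu_l\ \Rightarrow\ \xi_i+\xi_j=\xi_k+\xi_l .
\end{equation}
Now $\vv(Q)\geq\theta-2\kappa$ in the generic case, and $\vv(Q)\geq6\theta-\kappa$ in the special case.

\smallskip\noindent\textbf{2.} \emph{Removing $c$.} Make the same substitution in \eqref{eq:R}. The edges with $\nu_j=\nu_k$ contribute nothing, by \eqref{eq:compatible}. So the values of $R$ at $t=\infty$ and $t=0$ are opposite, say $\pm R_\infty$. Let $p_\pm$ be the highest and lowest coefficients of $P$. Then $p_\pm(c\pm R_\infty)$ are coefficients of $Q$.

An edge contributes less than $\kappa/2$ to $v(p_\pm)$ if $\nu_j\neq\nu_k$, and at most $\theta$ otherwise. (Divide $z_j-z_k$ by a square root of $z_jz_k$.) At most two edges are of the second kind. So $v(p_\pm)\leq2\kappa$ in the generic case, and $v(p_\pm)\leq2\theta+\kappa$ in the special case. Hence $v(c)\geq\theta-4\kappa$ or $v(c)\geq4\theta-2\kappa$, respectively. As $\vv(P)\geq-2\kappa$, we conclude that
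\[ \vv(N)\geq\theta-6\kappa\quad\text{(generic case)},\qquad \vv(N)\geq4\theta-4\kappa\quad\text{(special case)}. \]

\smallskip\noindent\textbf{3.} \emph{Factoring $N$.} Since $N$ is alternating, we may now relabel freely. Arrange that $\nu_1>\nu_2>\nu_3>\nu_4$ in the generic case, and that $\nu_2=\nu_3$ in the special case. Normalize so that $z_3=1$, $\nu_3=0$ and $\xi_2=0$. Then \eqref{eq:N} reads $N=(1-z_2^{-1})B+\xi_3W_{124}$, where
\[ B=(\xi_4-\xi_1)(1+z_2)+\xi_1\Bigl(z_4+\frac{z_2}{z_4}\Bigr)-\xi_4\Bigl(z_1+\frac{z_2}{z_1}\Bigr). \]
We show that $\xi_1,\xi_3,\xi_4$ all have positive valuation, which contradicts (H2).

In the generic case, the coefficient of $t^{\nu_1-\nu_4}$ in $N$ is $\xi_3z_1/z_4$. So $v(\xi_3)\geq\theta-7\kappa$. As $\vv(1-z_2^{-1})\leq0$, we get $\vv(B)\geq\theta-8\kappa\geq3\kappa$. The constant coefficient of $B$ is $\xi_4-\xi_1$, so $v(\xi_4-\xi_1)>0$. If $\nu_1+\nu_4=\nu_2$, then $\xi_1+\xi_4=\xi_3$ by \eqref{eq:compatible}, and we are done. If not, the coefficient of $t^{\max(\nu_1,\,\nu_2-\nu_4)}$ in $B$ is $-\xi_4z_1$ or $\xi_1z_2/z_4$, and again we are done.

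In the special case $\xi_3=0$, and $\vv(B)\geq3\theta-4\kappa>2\theta$. If $\nu_4=0$, then $\xi_4=0$ and $B=\xi_1(z_4-1)(1-z_2/z_4)$, so $v(\xi_1)>0$ by (H1). The case $\nu_1=0$ is symmetric. Suppose then that $\nu_1\nu_4\neq0$. The constant coefficient of $B$ is $(\xi_4-\xi_1)(1+z_2)$, so $v(\xi_4-\xi_1)>0$ by (H1). There are three possibilities:
\begin{itemize}
\item If $\nu_1=-\nu_4$, then $\xi_1+\xi_4=0$.
\item If $\nu_1=\nu_4$, then $\xi_1=\xi_4$, and the coefficient of $t^{\nu_1}$ in $B$ is $\xi_1(z_4-z_1)$.
\item If $\nu_1\neq\pm\nu_4$, then that coefficient is $-\xi_4z_1$.
\end{itemize}
In each of them $\xi_1$ and $\xi_4$ have positive valuation. This completes the proof.
\end{proof}

\begin{remark}
The condition on $v(1+w)$ in (H1) cannot be dropped, because the cross ratio $[z,z^{-1},1,-1]$ is constant. It will be supplied by the induction in the next section.
\end{remark}

\section{Elementary Numbers and $\ell$-th Powers}\label{sec:Powers}

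\subsection{Depth one}
The elementary numbers of depth one are the cross ratios of points of $\mu_\ell\cup\{0,\infty\}$.

\begin{lemma}\label{lemma:depth1}
Let $\lambda$ be elementary of depth one.
\begin{enumerate}[(i)]
\item Either $v(\lambda)=0$, or $\lambda=(1-\rho)^{\pm1}$ with $1\neq\rho\in\mu_\ell$.
\item $\delta(\lambda)\geq1-2\theta$.
\item If $\lambda\zeta^a\in K^{\times\ell}$ for some $a$, then $\lambda\in\pm\mu_\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\lambda=[z_1,z_2,z_3,z_4]$. If both $0$ and $\infty$ occur, then $\lambda$ is $\rho$ or $(1-\rho)^{\pm1}$. Then $\delta(\lambda)$ is $1-\theta$ or $1$, and the claims are clear.

Otherwise, write each $z_j\neq0,\infty$ as $\zeta^{a_j}$, and replace it by $(1+T)^{a_j}$. This turns $\lambda$ into a series $f\in\Z_\ell[[T]]^\times$ with $f(\varpi)=\lambda$. Put $1+T=e^x$, and expand $\log(f/f(0))=b_1x+b_2x^2+\cdots$. We use
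\[ \log\frac{e^{ax}-e^{bx}}{(a-b)x}=\frac{a+b}2\,x+\frac{(a-b)^2}{24}\,x^2+\cdots . \]
If all four points are roots of unity, then $b_1=0$ and $b_2=-(a_1-a_2)(a_3-a_4)/12$. If $z_4\in\{0,\infty\}$, then $b_1=\pm(a_1-a_2)/2$ and $b_2=(a_1-a_2)(a_1+a_2-2a_3)/24$.

Now $\dlog\lambda=(\varpi f'(\varpi)/f(\varpi))\dlog\varpi$. So $\delta(\lambda)=1-\theta$ if $\ell\nmid b_1$, and $\delta(\lambda)=1-2\theta$ if $\ell\mid b_1$ and $\ell\nmid b_2$. This proves (ii). Multiplication by $\zeta^a$ adds $a$ to $b_1$ and fixes $b_2$. By \eqref{eq:test}, the hypothesis of (iii) therefore forces $\ell\mid b_2$. Then $z_4\in\{0,\infty\}$ and $z_1z_2=z_3^2$. We conclude with the identity
\begin{equation}\label{eq:monomial}
z_1z_2=z_3^2\quad\Longrightarrow\quad[z_1,z_2,z_3,\infty]=-\frac{z_1}{z_3},\quad[z_1,z_2,z_3,0]=-\frac{z_2}{z_3},
\end{equation}
which holds for any distinct nonzero $z_1,z_2,z_3$.
\end{proof}

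\subsection{The induction}
Put $\eta=16\theta$. By \eqref{eq:constants}, we have $1-\eta\geq6\theta$ and $1-\eta\geq3/11$.

\begin{theorem}\label{thm:local}
Let $Z$ be a configuration of depth $n\geq1$, and let $M$ be a finite extension of $\Q_\ell(\zeta)$. Then
\begin{gather}
\delta(Z)\geq1-2\theta+(n-1)(1-15\theta),\label{eq:growth}\\
\Delta(M(Z))-\delta(Z)\leq\max\bigl(\eta,\ \Delta(M)-n(1-\eta)\bigr).\label{eq:defect}
\end{gather}
\end{theorem}

For $M=\Q_\ell(\zeta)$, the right side of \eqref{eq:defect} is $\eta$. Comparing \eqref{eq:defect} with \eqref{eq:test}, we see that the theorem in depth $n$ has the following consequence in depth $n$.

\begin{corollary}\label{cor:power}
Let $\lambda$ be elementary of depth $n$. If $n(1-\eta)>\Delta(M)-1$, then $\lambda$ is not an $\ell$-th power in $M(\lambda)$. In particular, $\lambda$ is never an $\ell$-th power in $\Q_\ell(\zeta,\lambda)$.
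\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:local}]
If $n=1$, then $M(Z)=M$ and Lemma \ref{lemma:depth1} applies. Let $n\geq2$, and assume the theorem, hence the corollary, in smaller depth. Take $T$, $Y$ and $\overline{Z}$ from Lemma \ref{lemma:parent}. Put $F=\Q_\ell(\zeta,\overline{Z})$ and $\bar\delta=\delta(\overline{Z})$. By induction,
\begin{equation}\label{eq:IH}
\bar\delta\geq1-2\theta,\qquad\Delta(F)\leq\bar\delta+\eta .
\end{equation}
Choose $y_0\in Y^\times$ with $\delta(y_0^\ell)=\bar\delta$, and set $\omega=\dlog(y_0^\ell)\in\Omega_F$. Let $z_3=T^{-1}(0)$ and $z_4=T^{-1}(\infty)$. Choose $z_1,z_2\in Y$ so that the four points are distinct and include both $1$ and $y_0$. Their cross ratio is $\lambda=T(z_1)/T(z_2)$, and so $\delta(Z)\geq\delta(\lambda)$. For $z_j\neq0,\infty$, we may write
\[ \dlog(z_j^\ell)=\xi_j\,\omega,\qquad\xi_j\in\OO_F, \]
taking $\xi_j=0$ at the point $1$ and $\xi_j=1$ at the point $y_0$.

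We check the hypotheses of \S\ref{sec:Cross}, of which (H2) is evident. Lemma \ref{lemma:size} gives (H1), except for the bound on $v(1+w)$. If $v(1+w)>\theta$, then $s=w^\ell$ has $v(1+s)>\ell\theta$ by \eqref{eq:close}. So $s\neq1$, and $s$ is an $\ell$-th power in $\Q_\ell(\zeta,s)$. But $s$ is elementary of depth less than $n$, which contradicts the corollary. For (H3), let $x=\prod z_j^{a_j}\in F$. Then $(\sum a_j\xi_j)\omega=\dlog(x^\ell)$, and by \eqref{eq:test} and \eqref{eq:IH},
\[ \bar\delta-v\Bigl(\sum a_j\xi_j\Bigr)\leq\Delta(F)-1\leq\bar\delta-6\theta . \]
So Proposition \ref{prop:key} applies, and $v(R)\leq15\theta$.

Up to sign, $\lambda$ is a monomial in the $z_j$ times factors $(1-w)^{\pm1}$, where $w=z_j/z_k$ is integral. For such $w$ we have $(1-w)\dlog(1-w)=-w\dlog w$, and $\varpi/(1-w)$ is integral. So the chain rule holds, with integral coefficients, after multiplication by $\varpi$. Multiplying by $\ell$ as well, we obtain
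\begin{equation}\label{eq:chain}
\varpi\dlog(\lambda^\ell)=(\varpi R)\,\omega,\qquad v(\varpi R)\geq0 .
\end{equation}
On the right side, $\delta$ takes the value $\bar\delta-\theta-v(R)\geq1-18\theta>0$. On the left side it must then be $\delta(\lambda)-1-\theta$. Therefore
\begin{equation}\label{eq:step}
\delta(Z)\geq\delta(\lambda)\geq\bar\delta+1-15\theta,
\end{equation}
which gives \eqref{eq:growth}. Finally, $M(Z)\subseteq M(\overline{Z}^{1/\ell})$. By Lemma \ref{lemma:different} and \eqref{eq:step},
\[ \Delta(M(Z))-\delta(Z)\leq\max\bigl(1,\ \Delta(M(\overline{Z}))-\bar\delta\bigr)-(1-\eta). \]
So \eqref{eq:defect} for $\overline{Z}$ implies \eqref{eq:defect} for $Z$.
\end{proof}

\subsection{Allowing roots of unity}
Corollary \ref{cor:power} weakens as $M$ climbs the cyclotomic tower. In that tower we can be exact, by using all the primes above $\ell$ at once.

\begin{proposition}\label{prop:cyclotomic}
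If an elementary number $\lambda$ is an $\ell$-th power in $\Q(\mu_{\ell^\infty},\lambda)$, then $\lambda\in\pm\mu_{\ell^\infty}$.
\end{proposition}
\begin{proof}
By Kummer theory, $\lambda\rho\in K(\lambda)^{\times\ell}$ for some $\ell$-power root of unity $\rho\in K(\lambda)$. In depth one we are done by Lemma \ref{lemma:depth1}. Let $\lambda$ have depth $n\geq2$, and argue by induction. We keep the notation of the previous proof, with $Z=\{0,1,\infty,\lambda\}$, $z_1=T^{-1}(\lambda)$ and $z_2=T^{-1}(1)$. These four points do not depend on the embedding into $\overline{\Q}_\ell$.

The field $F'=F(Y)$ contains $K(\lambda)$, and $\Delta(F')\leq\bar\delta+1+\theta$ by Lemma \ref{lemma:different}. So \eqref{eq:test} gives $\delta(\lambda\rho)\leq\bar\delta+\theta$, whence
\begin{equation}\label{eq:twist}
\delta\bigl(\varpi\dlog(\lambda^\ell\rho^\ell)\bigr)\leq\max(0,\bar\delta-1).
\end{equation}
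Since $F(\rho)/F$ is cyclic of exponent dividing $\ell$, we have $\rho^\ell\in F$. By \eqref{eq:chain} and \eqref{eq:twist}, $\delta(\varpi\dlog(\rho^\ell))\leq\bar\delta$. So $\varpi\dlog(\rho^\ell)=(\varpi c)\,\omega$ for some $c\in\varpi^{-1}\OO_F$. Now \eqref{eq:twist} says that $\theta+v(R+c)\geq\min(\bar\delta,1)\geq1-2\theta$. Thus Proposition \ref{prop:key} applies with $V=1-3\theta$.

We claim that $\lambda=\pm w$, where $w$ is a ratio of two points of $Y^\times$. This is clear in case (a). Otherwise $\#J=3$, and $y=z_1z_2z_3^{-2}$ satisfies $v(y-1)\geq1-7\theta>1/2$ under \emph{every} embedding $\overline{\Q}\hookrightarrow\overline{\Q}_\ell$. If $y\neq1$, Lemma \ref{lemma:size} would give
\[ \tfrac12\log\ell\leq h(y-1)\leq 4/\ell+\log2<1, \]
which is false. So $y=1$, and the claim follows from \eqref{eq:monomial}.

Put $s=w^\ell$ and $k=\Q(\mu_{\ell^\infty},s)$. By hypothesis, $w$ is an $\ell$-th power in $k(w)$. Either $w\in k$, or $s$ is the norm of $w$ from $k(w)$ to $k$. In both cases $s\in k^{\times\ell}$. As $s$ is $1$ or elementary of depth less than $n$, we have $s\in\pm\mu_{\ell^\infty}$, and the same holds for $\lambda$.
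\end{proof}

\section{Results and an Application}\label{sec:Results}

\subsection{Results}
Let $L$ be a number field with $K\subseteq L\subset\san$. Let $\mathscr{D}_L$ be the set consisting of $1$ and of the elementary numbers $s$ which are $\ell$-th powers in $L(s)$.

\begin{lemma}\label{lemma:norms}
The group $E\cap L$ is the $\ell$-saturation in $L^\times$ of the group $G_L$ generated by $-1$ and the norms $N_{L(w)/L}(1-w)$, where $w\neq1$ and $w^\ell\in\mathscr{D}_L$.
\end{lemma}
\begin{proof}
The saturation lies in $E$, because $E$ is Galois stable and $\ell$-saturated. Conversely, since $\san/L$ is pro-$\ell$, there is a homomorphism
\[ \pr\colon\san^\times\longrightarrow L^\times\otimes\Z[\tfrac1\ell],\qquad\pr(x)=N_{L(x)/L}(x)^{1/[L(x):L]} . \]
It is the natural map on $L^\times$, and it takes equal values on conjugates over $L$. It suffices to show that $\pr(\lambda)\in G_L\otimes\Z[\frac1\ell]$ for every elementary $\lambda$. We induct on the depth. By Lemma \ref{lemma:parent}, $\pm\lambda$ is a product of factors $w^{\pm1}$ and $(1-w)^{\pm1}$, where $s=w^\ell$ is $1$ or elementary of smaller depth. We have $\pr(w)=\pr(s)^{1/\ell}$. If $s\in\mathscr{D}_L$, then $\pr(1-w)$ has the required form by definition. If not, the $\ell$ numbers $1-\zeta^iw$ are conjugate over $L$, and $\pr(1-w)=\pr(1-s)^{1/\ell}$. The induction hypothesis applies to $s$ and to $1-s$.
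\end{proof}

\begin{proof}[Proof of the Main Theorem, (a)]
Since $\ell=\prod_{i=1}^{\ell-1}(1-\zeta^i)\in E$, the field $L=K(\sqrt[\ell]{\ell})$ lies in $\san$. We claim that $\mathscr{D}_L=\{1\}$. Suppose $\lambda\in\mathscr{D}_L$ is elementary. By Kummer theory, $\lambda\ell^a\in K(\lambda)^{\times\ell}$ for some $a$, and $\ell\nmid a$ by Corollary \ref{cor:power}. Let $F=\Q_\ell(\zeta,\lambda)$. As $\delta(\ell)=1$, we have $\delta(\lambda)\leq\max(1,\Delta(F)-1)$. But $\delta(\lambda)>\Delta(F)-1$ by \eqref{eq:defect}. So $\delta(\lambda)\leq1<2-17\theta$, and $\lambda$ has depth one by \eqref{eq:growth}.

The order of $\lambda\ell^a$ at $\varpi$ is divisible by $\ell$, so $v(\lambda)\neq0$. By Lemma \ref{lemma:depth1}, $\lambda=(1-\rho)^{\pm1}$ with $\rho$ of order $\ell$. Dividing $\lambda\ell^a$ by its complex conjugate shows that $-\rho\in K^{\times\ell}$, which is false. This proves the claim.

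Hence $G_L\subset K$. If $x\in E$ is a unit of the real field $\Q(\sqrt[\ell]{\ell})$, then some power of $x$ is a unit of $K\cap\Q(\sqrt[\ell]{\ell})=\Q$. So $x=\pm1$. The unit group of $\Q(\sqrt[\ell]{\ell})$ has rank $(\ell-1)/2$, and therefore $E\neq U$.
\end{proof}

\begin{proof}[Proof of (b)]
Let $L=\Q(\mu_{\ell^m})$. The group $C\subseteq E\cap L$ of cyclotomic $\ell$-units is generated by $-1$ and the $1-\rho$ with $1\neq\rho\in\mu_{\ell^m}$. By Proposition \ref{prop:cyclotomic}, each $w$ in Lemma \ref{lemma:norms} lies in $\pm\mu_{\ell^\infty}$. Moreover $w\neq-1$, since $1-w$ is an $\ell$-unit. So $1-w$ is $1-\rho$ or $(1-\rho^2)/(1-\rho)$ with $\rho\in\mu_{\ell^\infty}$, and its norm to $L$ lies in $C$. Thus $E\cap L$ is the $\ell$-saturation of $C$. The index of $C$ in $U\cap L$ is the class number of $L^+$ \cite[Cor.~4.13 and Thm.~8.2]{Washington}, and saturation removes exactly its $\ell$-part.
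\end{proof}

\begin{proof}[Proof of (c)]
The number $r$ is a weighted average of $v(\DD_M)$ over the completions $M$ of $L$ above $\ell$. Choose one with $v(\DD_M)\leq r$, so that $\Delta(M)\leq r+\theta$. By Corollary \ref{cor:power}, the elementary numbers in $\mathscr{D}_L$ have depth at most $n=\lfloor\frac{11}3(\Delta(M)-1)\rfloor$. Note that $n+1\leq4r$. A member of $\ES_j$ has $\ell^j+2$ points, so
\[ \#\ES_j\leq\prod_{i=1}^j(\ell^i+2)(\ell^i+1)\ell^i\leq2\,\ell^{\,3j(j+1)/2}. \]
By Lemma \ref{lemma:norms}, the rank of $E\cap L$ is at most
\[ \ell\cdot\#\mathscr{D}_L\leq\ell\sum_{j=0}^n\ell^j\,\#\ES_j\leq\ell^{\,2+n+3n(n+1)/2}\leq\ell^{\,2(n+1)^2}\leq\ell^{\,32r^2}.\qedhere \]
\end{proof}

\begin{proof}[Proof of (d)]
Let $L_m$ be obtained from $\Q(\mu_{\ell^m})$ by adjoining the $\ell$-th roots of all its $\ell$-units. The index in (b) is prime to $\ell$, so $L_m\subset\san$. By Lemma \ref{lemma:different}, each completion of $L_m$ above $\ell$ has $\Delta\leq m+2$. So $E\cap L_m$ has rank at most $\ell^{\,32(m+2)^2}$, by (c). On the other hand, Dirichlet's theorem and Kummer theory show that $U\cap L_m$ has rank at least
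\[ \tfrac12[L_m:\Q]\geq\ell^{\,(\ell-1)\ell^{m-1}/2}. \]
The difference of the two ranks tends to infinity with $m$.
\end{proof}

\begin{remark}
The proof of (c) shows that $\mathscr{D}_L$ is contained in an explicit finite set. So Lemma \ref{lemma:norms} gives an algorithm to compute $E\cap L$.
\end{remark}

\subsection{Relation to curves with good reduction away from $\ell$}\label{subsec:curves}
Let $\ell$ again be any odd prime. In connection with (Q1), Malmskog and Rasmussen \cite[\S7.2]{MR} consider two conditions on a curve $\mathcal{C}$:
\begin{enumerate}[(I1)]
\item $\mathcal{C}$ has good reduction away from $\ell$;
\item over $\overline{\Q}$ there is a cover $f\colon\mathcal{C}\to\P^1$, unbranched outside $\{0,1,\infty\}$, whose monodromy group is an $\ell$-group.
\end{enumerate}
They verify (I2) for nine of their $63$ Picard curves. Call a curve \emph{heavenly} if the $\ell$-power torsion of its Jacobian is rational over $\ten$. By \cite{RT}, a curve $y^\ell=g(x)$ over a subfield of $K$ is heavenly if it satisfies (I1) and its branch points lie in $\P^1(\ten)$; the Picard curves are discussed in \cite[\S8]{RT}. Lemma \ref{lemma:size} gives an obstruction to (I2), and it shows that the pro-$\ell$ tower misses heavenly curves as well as units.

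\begin{proposition}\label{prop:curves}
For every odd prime $\ell$, there is a heavenly curve over $\Q(\mu_\ell)^+$ which satisfies \emph{(I1)} but not \emph{(I2)}. For $\ell=3$, one may take the Picard curve
\[ y^3=x^4+3x^3-24x^2+x . \]
\end{proposition}
\begin{proof}
We first find curves whose branch locus $\mathcal{B}$ has a cross ratio of valuation at least $\ell\kappa$. The Picard curve above appears in the tables of \cite{MR}. Its branch points are $0$, $\infty$ and the $3u_i-1$, where $u_1,u_2,u_3\in\Q(\mu_9)$ are the roots of $u^3-3u+1$. As $v(u_1-u_2)=2/3$, the cross ratio $1-(3u_2-1)/(3u_1-1)$ has valuation $5/3>3/2=\ell\kappa$.

For $\ell\geq5$, take $y^\ell=x(x-1)(x-\lambda)$. This curve satisfies (I1) when $\lambda$ and $1-\lambda$ are $\ell$-units. If $\ell=5$, let $\phi=(1+\sqrt5)/2$ and $\lambda=5\sqrt5\,\phi^5=1+\phi^{10}$. If $\ell\geq7$, let $u=\zeta+\zeta^{-1}$ and
\[ \lambda=\frac{u(u-2)^2}{(u-1)^3},\qquad 1-\lambda=\frac{u^2-u-1}{(u-1)^3}. \]
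Up to powers of $\zeta$, the numbers $u$, $u-1$, $u^2-u-1$ are the values at $\zeta$ of the cyclotomic polynomials $\Phi_4,\Phi_6,\Phi_{10}$. So they are units, while $u-2=\varpi^2/\zeta$. For all $\ell\geq5$, then, $v(\lambda)\geq4\theta>\ell\kappa$.

By Lemma \ref{lemma:size}, it remains to show that (I2) would make every cross ratio of $\mathcal{B}$ elementary. Let $G$ be the deck group of $x\colon\mathcal{C}\to\P^1$. If $G$ is not a Sylow subgroup of $\Aut(\mathcal{C})$, then it is normal in a subgroup of order $\ell^2$. So an automorphism of $\P^1$ of order $\ell$ preserves $\mathcal{B}$. This is impossible for $\ell\geq5$, where $\#\mathcal{B}=4$. For $\ell=3$, it makes $\mathcal{B}$ projectively equivalent to the elementary set $\mu_3\cup\{0,\infty\}$.

Suppose then that $G$ is a Sylow subgroup. A cover $f$ as in (I2) is a composite of cyclic covers of degree $\ell$, and the first of them is the quotient by a conjugate of $G$. So we may assume $f=f_1\circ x$, where $f_1$ is a composite of cyclic covers $\P^1\to\P^1$ of degree $\ell$. Each of these is an $\ell$-th power map in suitable coordinates, branched at two points lying over $\{0,1,\infty\}$. Hence $f_1^{-1}\{0,1,\infty\}$, which contains $\mathcal{B}$, is projectively equivalent to an elementary set.
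\end{proof}

\end{document}
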